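\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\begin{document}

\title[Smooth densities for the heat equation with L\'evy noise]
{Smooth densities for the stochastic heat equation driven by a pure jump L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a solution to
$$
\partial_t u=\tfrac12\Delta u+b(u)+\sigma(u)\dot L\qquad\text{on }\R^d,
$$
where $\dot L$ is a space-time L\'evy white noise without Gaussian part. For smooth bounded coefficients with $\inf\sigma>0$ we prove that $(u(t,x_1),\ldots,u(t,x_n))$ has a $C^\infty$ density. The result covers strictly $\alpha$-stable noises in the whole range $\alpha<1+2/d$, the gamma noise and, for $d\ge3$, compound Poisson noises with a regular jump law. A drift $b$ is allowed if $\alpha\ge1$. Our logarithmic threshold for the activity of the jumps is sharp. We prove smoothness also for the parabolic Anderson model $\sigma(u)=u$ with positive jumps. In the stable case with analytic coefficients, the density is analytic for $\alpha\ge1$ and of Gevrey order $1/\alpha$ for $\alpha<1$.
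\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi$ be a Poisson random measure on $(0,\infty)\times\R^d\times\R$, relative to a filtration $(\mathcal F_t)$, with intensity $\d s\,\d y\,\nu(\d z)$, where $\nu\ne0$ is a L\'evy measure. Let $\widetilde\Pi$ be the compensated measure, let $a\in\R$, and put
$$
L(\d s,\d y)=a\,\d s\,\d y+\int_{|z|\le1}z\,\widetilde\Pi(\d s,\d y,\d z)+\int_{|z|>1}z\,\Pi(\d s,\d y,\d z).
$$
We consider the equation
\begin{equation}\label{E1}
\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\dot L,\qquad u(0,\cdot)=u_0,
\end{equation}
with a bounded Borel function $u_0$. By a solution we mean a predictable random field $u$ such that, for every $t>0$ and $x\in\R^d$, almost surely
\begin{equation}\label{E2}
u(t,x)=G_t*u_0(x)+\int_0^t\!\!\int_{\R^d}G_{t-s}(x-y)\big[b(u(s,y))\,\d s\,\d y+\sigma(u(s,y))L(\d s,\d y)\big],
\end{equation}
where $G_r(y)=(2\pi r)^{-d/2}\e^{-|y|^2/(2r)}$. For $b=0$ and Lipschitz $\sigma$, solutions were constructed in \cite{SLB} when $\int|z|^p\nu(\d z)<\infty$ for some $p\in[1,2]$ with $p<1+2/d$. Heavy-tailed noises, among them all strictly stable ones of index $\alpha<1+2/d$, are treated in \cite{Chong}. Our estimates for bounded coefficients hold for every solution, so uniqueness plays no role.

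Fix $t>0$ and distinct points $x_1,\ldots,x_n\in\R^d$, and let
$$
\Phi(\xi)=\E\exp\Big\{i\sum_{j=1}^n\xi_j\,u(t,x_j)\Big\},\qquad\xi\in\R^n.
$$
Our purpose is to prove that
\begin{equation}\label{E3}
|\Phi(\xi)|\le C_N(1+|\xi|)^{-N},\qquad \xi\in\R^n,\quad N=1,2,\ldots
\end{equation}
It follows that $(u(t,x_1),\ldots,u(t,x_n))$ has a $C^\infty$ density, bounded together with all its derivatives.

For Gaussian white noise, where necessarily $d=1$, the regularity of this law is well understood by means of the Malliavin calculus. Absolute continuity was proved in \cite{PZ}, and smoothness of the joint density on $\{\sigma\ne0\}^n$ in \cite{BP}. Degenerate coefficients, including $\sigma(u)=u$, are covered by \cite{MN} and \cite{CHN}. Smoothness is also classical for finite-dimensional equations with jumps, see \cite{Bismut}, \cite{BGJ}, \cite{Picard}.

Much less is known for \eqref{E1}. The closest result is due to Fournier \cite{Fournier}. He developed a Malliavin calculus for parabolic equations with jumps in one space dimension and proved that the value at one point has an absolutely continuous law. Densities with a small Besov regularity were obtained in \cite{SS} for ambit fields driven by stable-like noises, by the method of \cite{DF}. As far as we know, smoothness of the density has remained open for \eqref{E1} with non-constant $\sigma$, even for $d=n=1$ and stable noise.

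The difficulty is a lack of integrability. We have $\int_0^t\int G_r^m(y)\,\d y\,\d r=\infty$ for $m\ge1+2/d$. Hence $\E|u(t,x)|^m=\infty$ for such $m$, already for additive noise with bounded jumps. Moreover, the derivative of $u(t,x)$ with respect to the size of a jump contains the heat kernel evaluated between consecutive jumps, and these can be arbitrarily close. The usual criteria for smoothness require moments of all orders of such derivatives.

For bounded $\sigma$ we therefore do not differentiate the solution. We estimate $\Phi$ together with oscillatory expectations that contain an additional factor, a bounded function of finitely many values of $u$ with compactly supported Fourier transform. It\^o's formula expresses such an expectation through others of the same kind, with one more point. An integration by parts in the jump size and Bernstein's inequality show that this step is a contraction in the supremum norm, so no moments are needed. The recursion is related to the dual processes used for uniqueness in law in \cite{AT} and \cite{Mytnik}. Measuring a symbol by the supremum norms of its band-limited pieces is an idea of Sj\"ostrand \cite{Sj}.

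For $\sigma(u)=u$ we argue differently. The solution is then an affine function of each jump size, and we integrate by parts in one jump, chosen by a stopping rule.

\section{Main results}

Put
$$
\psi(\theta)=-ia\theta+\int_\R\big(1-\e^{i\theta z}+i\theta z1_{\{|z|\le1\}}\big)\nu(\d z),\qquad
h(\theta)=\int_\R(1\wedge\theta^2z^2)\,\nu(\d z).
$$
We write $f_1\asymp f_2$ if the ratio $f_1/f_2$ lies between two positive constants. The following theorem is proved in Section \ref{S6}.

\begin{theorem}\label{T1}
Assume that:
\begin{itemize}
\item[(i)] $\sigma$ and $b$ are bounded together with all their derivatives, and $\inf\sigma>0$.
\item[(ii)] For some $0<q\le1\le p\le2$ with $p<1+2/d$,
$$
\int_{|z|\le1}|z|^p\nu(\d z)+\int_{|z|>1}|z|^q\nu(\d z)<\infty.
$$
\item[(iii)] $\nu$ has a density $\rho\in C^\infty(\R\setminus\{0\})$, and there are constants $A_k$ such that
$$
\int_\R(1\wedge\theta^2z^2)\,|z^k\rho^{(k)}(z)|\,\d z\le A_kh(\theta),\qquad\theta>0,\ k\ge0.
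$$
\item[(iv)] $|{\rm Im}\,\psi(\theta)|+\|b\|_\infty\theta\le Ch(\theta)$ for $\theta\ge1$.
\item[(v)] One of the following holds for $\theta\ge2$:
\begin{itemize}
\item[(a)] $h(\theta)\ge c\,\theta^\alpha$ with some $c,\alpha>0$;
\item[(b)] $h(\theta)\asymp(\log\theta)^\gamma$ with $\gamma\ge0$ and $\gamma+d/2>1$.
\end{itemize}
\end{itemize}
Then every solution to \eqref{E1} satisfies \eqref{E3}, with constants independent of $u_0$.
\end{theorem}

\begin{remark}\label{R1}
The assumptions on the noise hold in the following cases.
\begin{itemize}
\item $L$ is strictly $\alpha$-stable, $\alpha\in(0,2)$ and $\alpha<1+2/d$. Any $b$ as in (i) is allowed for $\alpha\ge1$, while (iv) requires $b=0$ for $\alpha<1$. For $\alpha\ge1+2/d$ the integral in \eqref{E2} does not exist even when $\sigma=1$.
\item $L$ is the gamma noise and $b=0$. Here $\gamma=1$ and $d$ is arbitrary.
\item $L$ is a compound Poisson noise with, for instance, exponential or Gaussian jumps, $b=0$ and $d\ge3$. Here $\gamma=0$.
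\end{itemize}
\end{remark}

\begin{remark}\label{R2}
The inequality $\gamma+d/2>1$ is a condition of Hartman--Wintner type \cite{HW}, and it is sharp. Let $h(\theta)\asymp(\log\theta)^\gamma$ with $\gamma+d/2\le1$, and take $\sigma=1$, $b=0$, $n=1$. By \eqref{E20} below, for large $|\xi|$,
$$
|\Phi(\xi)|=\exp\Big\{-\int_0^t\!\!\int{\rm Re}\,\psi(\xi G_r(y))\,\d y\,\d r\Big\}\ge|\xi|^{-Ct^{1+d/2}}.
$$
Thus \eqref{E3} fails. For small $t$ we have $\Phi\notin L^2$, so there is no bounded density.
\end{remark}

We turn to the parabolic Anderson model. Let $\nu$ be concentrated on $(0,\infty)$ and satisfy (ii). For $\delta\in(0,1)$ put $a_\delta=\int_{[\delta,1]}z\,\nu(\d z)$ and
\begin{equation}\label{E4}
Z_\delta(s,x;t)=\e^{-a_\delta(t-s)}\sum_{k\ge0}\ \sum\ \prod_{j=1}^kz_j\,G_{s_j-s_{j-1}}(y_j-y_{j-1}).
\end{equation}
Here $(s_0,y_0)=(s,x)$, and the inner sum runs over the atoms $(s_j,y_j,z_j)$ of $\Pi$ with $z_j\ge\delta$ and $s<s_1<\cdots<s_k\le t$. As $\delta\downarrow0$, $Z_\delta(s,x;t)$ converges almost surely to a finite limit $Z(s,x;t)$, the partition function of the continuum directed polymer in L\'evy noise \cite{BL}. If the time of the noise is reversed on $[0,t]$, then $Z(0,x;t)$ becomes the value $u(t,x)$ of the solution to \eqref{E1} with $\sigma(u)=u$, $a=b=0$ and $u_0=1$ constructed in \cite{BCL}.

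\begin{theorem}\label{T2}
Let $\nu$ be concentrated on $(0,\infty)$ and satisfy {\rm(ii)} and {\rm(iii)}. Assume that $\nu([z,\infty))\ge z^{-\alpha}$ for some $\alpha>0$ and all small $z>0$. Then \eqref{E3} holds for the characteristic function of $(Z(0,x_1;t),\ldots,Z(0,x_n;t))$, and hence for the above solution of the parabolic Anderson model.
\end{theorem}

The proof is given in Section \ref{S7}. In Section \ref{S8} we improve Theorem \ref{T1} under the analyticity assumption
\begin{equation}\label{E5}
\|\sigma^{(k)}\|_\infty+\|b^{(k)}\|_\infty+A_k\le C^{k+1}k!,\qquad k\ge0.
\end{equation}
The bound on $A_k$ holds for all stable L\'evy measures.

\begin{theorem}\label{T3}
Assume {\rm(i)--(iv)} and \eqref{E5}, and let $h(\theta)\asymp\theta^\alpha$ for $\theta\ge1$, where $\alpha\in(0,2)$. Then there are $c,C>0$ such that every solution to \eqref{E1} satisfies
\begin{equation}\label{E6}
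|\Phi(\xi)|\le C\exp\{-c|\xi|^{\alpha\wedge1}\},\qquad\xi\in\R^n.
\end{equation}
\end{theorem}

For $\alpha\ge1$ the density is thus real analytic, and the law is equivalent to Lebesgue measure on $\R^n$. For $\alpha<1$ the density is of Gevrey order $1/\alpha$. If $\alpha\le1$, the exponent in \eqref{E6} is optimal, as one sees by taking stable noise, $\sigma=1$ and $b=0$.

\begin{remark}
Theorem \ref{T4} in Section \ref{S8} extends \eqref{E3} and \eqref{E6} to other kernels, in particular to the wave equation. We do not treat a drift that dominates the noise, which is excluded by (iv). Nor do we treat unbounded or vanishing $\sigma$ outside Theorem \ref{T2}.
\end{remark}

\section{Estimates for the generator}\label{S3}

In Sections \ref{S3}--\ref{S6} we assume (i)--(iv). Set
$$
g(\theta)=h(\theta)+1\wedge|\theta|^q .
$$
This function is even and non-decreasing on $[0,\infty)$, and $g(\lambda\theta)\le\lambda^2g(\theta)$ for $\lambda\ge1$. By (ii) and (iv),
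\begin{equation}\label{E7}
g(\theta)\le C(|\theta|^q+|\theta|^p),\qquad|\psi(\theta)|+\|b\|_\infty|\theta|\le Cg(\theta),\qquad\theta\in\R.
\end{equation}
Moreover, $g(\theta)\le Ch(\theta)$ for $|\theta|\ge1$.

\begin{lemma}\label{L1}
There is $c>0$ such that ${\rm Re}\,\psi\ge ch$.
\end{lemma}

\begin{proof}
Let $\theta>0$. For $j\in\mathbb Z\setminus\{0\}$ put $I_j=\{z\colon|\theta z-2\pi j|\le\pi\}$. Since $|z|\ge\pi/\theta$ on $I_j$,
$$
\sup_{I_j}\rho\le\frac\theta{2\pi}\int_{I_j}\rho\,\d z+\int_{I_j}|\rho'|\,\d z\le\frac\theta2\int_{I_j}(\rho+|z\rho'|)\,\d z.
$$
For $\delta\in(0,1)$ let $D$ be the set of $z$ such that $|\theta z-2\pi j|<\delta$ for some $j\ne0$. By (iii), $\nu(D)\le\delta(1+A_1)h(\theta)$. Fix $\delta$ with $\delta(1+A_1)\le1/2$. Outside $D$ we have $1-\cos\theta z\ge c_\delta(1\wedge\theta^2z^2)$, and so ${\rm Re}\,\psi(\theta)\ge c_\delta h(\theta)/2$.
\end{proof}

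For $\tau\ge0$ let $\mathcal C_\tau$ be the set of $C^2$ functions $F\colon\R\to\mathbb C$ with $\|F\|_\infty\le1$, $\|F'\|_\infty\le\tau$ and $\|F''\|_\infty\le\tau^2$. For $\varsigma>0$ and $v\in\R$ define the numbers
\begin{align*}
\mathcal L_\varsigma F&=a\varsigma F'(0)+\int_\R\big[F(\varsigma z)-F(0)-\varsigma zF'(0)1_{\{|z|\le1\}}\big]\nu(\d z),\\
\mathcal A_vF&=b(v)F'(0)+\mathcal L_{\sigma(v)}F .
\end{align*}
In the next lemma all derivatives with respect to $v$ are moved onto the density of the L\'evy measure.

\begin{lemma}\label{L2}
There are constants $D_k$ such that
$$
|\partial_v^k\mathcal A_vF|\le D_k\,g(\tau),\qquad k\ge0,\ v\in\R,\ \tau\ge0,\ F\in\mathcal C_\tau.
$$
Under \eqref{E5} one can take $D_k=C^{k+1}k!$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$. The term $b(v)F'(0)$ satisfies the required bounds, because $\tau\le Cg(\tau)$ by \eqref{E7} unless $b=0$. Let $\varsigma$ vary in a compact interval of $(0,\infty)$ containing the range of $\sigma$.

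Consider first a Borel function $E$ with $|E(z)|\le C(1\wedge\tau^2z^2)$. With $\lambda=1/\varsigma$,
$$
I_E(\varsigma):=\int E(\varsigma z)\rho(z)\,\d z=\lambda\int E(z)\rho(\lambda z)\,\d z .
$$
By (iii),
\begin{equation}\label{E8}
\int\big|E(z)\,\partial_\lambda^k\rho(\lambda z)\big|\,\d z\le C\lambda^{-k-1}A_k\,h(\tau/\lambda)\le C^{k+1}A_k\,g(\tau).
\end{equation}
These bounds are uniform in $\lambda$, so Fubini's theorem justifies differentiation under the integral to every order.

Fix a real $\chi\in C_c^\infty(\R)$ with $\chi(z)=z$ on $[-1,1]$, and write
$$
F(z)=F(0)+\tau^{-1}F'(0)\chi(\tau z)+E(z).
$$
Then $E$ is of the above type and $\mathcal L_\varsigma F=\tau^{-1}F'(0)m(\varsigma)+I_E(\varsigma)$, where
$$
m(\varsigma)=a\varsigma\tau+\int\big[\chi(\varsigma\tau z)-\varsigma\tau z1_{\{|z|\le1\}}\big]\nu(\d z).
$$
Since $|\chi(z)-\sin z|\le C(1\wedge z^2)$, we have $|m(\varsigma)|\le|\psi(\varsigma\tau)|+Ch(\varsigma\tau)\le Cg(\tau)$. Furthermore,
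$$
\big(m(\varsigma)/\varsigma\big)'=\varsigma^{-2}I_{E_1}(\varsigma),\qquad E_1(z)=\tau z\chi'(\tau z)-\chi(\tau z).
$$
The function $E_1$ is bounded and vanishes for $|\tau z|\le1$, so \eqref{E8} applies to it as well. Hence every derivative of $\varsigma\mapsto\mathcal L_\varsigma F/g(\tau)$ is bounded uniformly in $F$ and $\tau$. It remains to compose with $\sigma$. The last assertion follows from \eqref{E8}, since bounds of the form $C^{k+1}k!$ are preserved by products and compositions.
\end{proof}

We will use two classical inequalities for a bounded smooth function $f$ on $\R$. If $\hat f$ is supported in $[-K,K]$, then $\|f'\|_\infty\le K\|f\|_\infty$ (Bernstein, see \cite[Chapter 11]{Boas}). If $\hat f$ vanishes on $(-K,K)$, then $\|f\|_\infty\le CK^{-1}\|f'\|_\infty$ with an absolute constant $C$ (Bohr, see \cite{Hormander}). Fix a Schwartz function $\zeta$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Let $P_K$ denote convolution with $K\zeta(K\cdot)$, and put $e_\theta(z)=\e^{i\theta z}$.

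\begin{lemma}\label{L3}
There are constants $\Lambda>4c_0>0$ and $C_0$, and a non-increasing function $\eta$, with the following property. For $\theta\in\R$, $\tau\ge0$ and $F\in\mathcal C_\tau$, the function
$$
Q(v)=\Lambda g(\theta)F(0)+\mathcal A_v(e_\theta F)
$$
satisfies
\begin{align}
\|Q\|_\infty&\le(\Lambda-4c_0)g(\theta)+C_0g(\theta)1_{\{|\theta|<1\}}+C_0g(\tau),\label{E9}\\
\|Q-P_KQ\|_\infty&\le\eta(K)\big(g(\theta)+g(\tau)\big),\qquad K\ge1.\label{E10}
\end{align}
Moreover, $\eta(K)=O(K^{-N})$ for every $N$. Under \eqref{E5}, $\eta(K)=O(\e^{-5\lambda_0K})$ for some $\lambda_0>0$.
\end{lemma}

\begin{proof}
Put $\mathfrak s=\psi(\sigma(v)\theta)-ib(v)\theta$. Then
$$
Q(v)=(\Lambda g(\theta)-\mathfrak s)F(0)+\mathcal A_vF+\int\big(\e^{i\theta\sigma(v)z}-1\big)\big(F(\sigma(v)z)-F(0)\big)\nu(\d z).
$$
By \eqref{E7}, $|\mathfrak s|\le C_1g(\theta)$. By Lemma \ref{L1} there is $c_0>0$ such that ${\rm Re}\,\mathfrak s\ge6c_0g(\theta)$ for $|\theta|\ge1$. Take $\Lambda=5c_0+C_1^2/(2c_0)$. Then, for $|\theta|\ge1$,
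$$
|\Lambda g(\theta)-\mathfrak s|^2\le(\Lambda^2-12c_0\Lambda+C_1^2)g(\theta)^2\le(\Lambda-5c_0)^2g(\theta)^2 .
$$
For $|\theta|<1$ we use $|\Lambda g(\theta)-\mathfrak s|\le(\Lambda+C_1)g(\theta)$. By the Cauchy--Schwarz inequality, the modulus of the integral is at most
$$
C\sqrt{g(\theta)g(\tau)}\le c_0g(\theta)+C'g(\tau).
$$
Together with Lemma \ref{L2} for $k=0$ this gives \eqref{E9}.

Since $e_\theta F\in\mathcal C_{|\theta|+\tau}$, Lemma \ref{L2} gives $\|Q^{(k)}\|_\infty\le4D_k(g(\theta)+g(\tau))$ for $k\ge1$. The Fourier transform of $Q-P_KQ$ vanishes on $(-K/2,K/2)$. Applying Bohr's inequality $k$ times we get \eqref{E10} with $\eta(K)=C\inf_{k\ge1}(C/K)^kD_k$. This function has the stated decay.
\end{proof}

\section{A recursive estimate for the characteristic function}\label{S4}

Fix $\xi\in\R^n$ and $\varepsilon\in(0,t)$, and put $t_0=t-\varepsilon$. For $s<t$ define
$$
\phi(s,y)=\sum_{j=1}^n\xi_jG_{t-s}(x_j-y),\qquad H(s)=\int_{\R^d}g(\phi(s,y))\,\d y .
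$$
By \eqref{E7},
\begin{equation}\label{E11}
\int g(G_r(y))\,\d y\le Cr^{\varkappa-1},\quad 0<r\le t,\qquad\text{where }\ \varkappa=1-\tfrac d2(p-1)>0.
\end{equation}
In particular $H$ is integrable.

Define $\omega_0>0$ and $\beta$ by
$$
\e^{2\omega_0}(\Lambda-3c_0)=\Lambda-2c_0,\qquad\beta=\e^{2\omega_0}C_0+c_0 .
$$
Let $K_0\ge3$ and $K_k=2^kK_0$. We call $K_0$ and numbers $\omega_k\ge\omega_0$, $k\ge1$, \emph{admissible} if
\begin{equation}\label{E12}
\eta(K_0)\e^{2\omega_0}+2\sum_{k\ge1}\eta(K_{k-1})\e^{2\omega_k}\le c_0 .
\end{equation}
Note that $\Lambda,c_0,C_0,\omega_0,\beta$ do not depend on this choice.

A \emph{chain} is a finite sequence $\Gamma=((s_j,y_j,k_j))_{j=1}^m$ with $t>s_1>\cdots>s_m>t_0$, $y_j\in\R^d$ and $k_j\in\{0,1,\ldots\}$. We put $s_\Gamma=s_m$, and $s_\Gamma=t$ for the empty chain. Let
$$
\omega(\Gamma)=\sum_{j=1}^m\omega_{k_j},\qquad\tau_\Gamma(s,y)=\sum_{j=1}^mK_{k_j}|G_{s_j-s}(y_j-y)|,\quad s<s_\Gamma.
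$$

\begin{proposition}\label{P1}
Let $K_0$ and $(\omega_k)$ be admissible, and let $B>0$. Assume that
\begin{equation}\label{E13}
C_0\int g(\phi(s,y))1_{\{|\phi(s,y)|<1\}}\,\d y\le c_0H(s),\qquad t_0<s<t.
\end{equation}
Assume also that there are Borel functions $\kappa_k\ge0$ on $(0,\varepsilon)$ such that
\begin{equation}\label{E14}
\beta\int_0^\varepsilon\kappa_k(r)\,\d r\le\omega_k,\qquad k\ge0,
\end{equation}
and, for every chain with $\omega(\Gamma)<B$,
\begin{equation}\label{E15}
\int g(\tau_\Gamma(s,y))\,\d y\le T_\Gamma(s):=\sum_{j=1}^m\kappa_{k_j}(s_j-s),\qquad t_0<s<s_\Gamma .
\end{equation}
Then
$$
|\Phi(\xi)|\le\exp\Big\{-c_0\int_{t_0}^tH(s)\,\d s\Big\}+\e^{-B}.
$$
\end{proposition}

\begin{proof}
\emph{Step 1. The test functions.} For $s\le s'$ let $u_s(s',y')$ be the right-hand side of \eqref{E2} at the point $(s',y')$, with the time integral restricted to $(0,s]$. This is a semimartingale in $s$, and $u_{s'}(s',y')=u(s',y')$ almost surely. Put
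$$
X_s=\sum_{j=1}^n\xi_ju_s(t,x_j),\qquad Y^\Gamma_s=\big(u_s(s_j,y_j)\big)_{j=1}^m,\qquad s\le s_\Gamma .
$$
Let $\mathcal B_\Gamma$ be the set of smooth functions $f\colon\R^m\to\mathbb C$ such that
$$
\|\partial_1^{l_1}\cdots\partial_m^{l_m}f\|_\infty\le K_{k_1}^{l_1}\cdots K_{k_m}^{l_m},\qquad l_1,\ldots,l_m\ge0.
$$
For $m=0$ these are the constants of modulus at most one. Define
$$
\mathcal M(\Gamma)=\sup_{f\in\mathcal B_\Gamma}\big|\E\,\e^{iX_{s_\Gamma}}f(Y^\Gamma_{s_\Gamma})\big| .
$$
Then $\mathcal M(\Gamma)\le1$ and $\mathcal M(\emptyset)=|\Phi(\xi)|$.

\emph{Step 2. It\^o's formula.} Fix $\Gamma$ and $f\in\mathcal B_\Gamma$, and put $I(s)=\E\,\e^{iX_s}f(Y_s^\Gamma)$. For $s\in(t_0,s_\Gamma)$, $y\in\R^d$ and $w\in\R^m$ let
$$
F_{s,y,w}(z)=f\Big(w+z\big(G_{s_j-s}(y_j-y)\big)_{j=1}^m\Big).
$$
This function belongs to $\mathcal C_{\tau_\Gamma(s,y)}$. By It\^o's formula, $\e^{iX_s}f(Y^\Gamma_s)$ is the sum of a local martingale and an absolutely continuous process with derivative
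$$
\int_{\R^d}\e^{iX_s}\mathcal A_{u(s,y)}\big(e_{\phi(s,y)}F_{s,y,Y_s^\Gamma}\big)\,\d y .
$$
By Lemma \ref{L2} the integrand is bounded by $C(g(\phi)+g(\tau_\Gamma))$. This is a deterministic function, integrable in $(s,y)$ by \eqref{E11}. So the local martingale is bounded, $I$ is absolutely continuous, and for almost every $s$
\begin{equation}\label{E16}
I'(s)+\Lambda H(s)I(s)=\int_{\R^d}\E\big[\e^{iX_s}Q_{s,y}(Y^\Gamma_s,u(s,y))\big]\,\d y,
\end{equation}
where
$$
Q_{s,y}(w,v)=\Lambda g(\phi(s,y))f(w)+\mathcal A_v\big(e_{\phi(s,y)}F_{s,y,w}\big).
$$

\emph{Step 3. Adding a point to the chain.} Fix $(s,y)$ and let $P_K$ act on the variable $v$. Put
$$
Q^0=P_{K_0}Q_{s,y},\qquad Q^k=(P_{K_k}-P_{K_{k-1}})Q_{s,y},\quad k\ge1.
$$
By Lemma \ref{L3}, $Q_{s,y}=\sum_kQ^k$ uniformly and $\|Q^k\|_\infty\le W_k(s,y)$, where
\begin{align*}
W_0&=(\Lambda-4c_0)g(\phi)+C_0g(\phi)1_{\{|\phi|<1\}}+C_0g(\tau_\Gamma)+\eta(K_0)\big(g(\phi)+g(\tau_\Gamma)\big),\\
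W_k&=2\eta(K_{k-1})\big(g(\phi)+g(\tau_\Gamma)\big),\qquad k\ge1.
\end{align*}
The map $f\mapsto Q^k$ is linear and commutes with derivatives in $w$. The class $\mathcal B_\Gamma$ is invariant under each operator $K_{k_j}^{-1}\partial_j$. Using also Bernstein's inequality in $v$, we obtain
$$
\|\partial_v^l\partial_1^{l_1}\cdots\partial_m^{l_m}Q^k\|_\infty\le W_k\,K_k^l\,K_{k_1}^{l_1}\cdots K_{k_m}^{l_m}.
$$
In other words $Q^k\in W_k\,\mathcal B_{\Gamma'}$, where $\Gamma'=\Gamma'(s,y,k)$ is the chain $\Gamma$ followed by $(s,y,k)$. Moreover, $(Y_s^\Gamma,u(s,y))=Y_s^{\Gamma'}$ almost surely and $s_{\Gamma'}=s$. Therefore
\begin{equation}\label{E17}
\big|\E\,\e^{iX_s}Q_{s,y}(Y^\Gamma_s,u(s,y))\big|\le\sum_{k\ge0}W_k(s,y)\,\mathcal M(\Gamma'(s,y,k)).
\end{equation}
If $\omega(\Gamma)<B$, then \eqref{E12}, \eqref{E13} and \eqref{E15} give
\begin{equation}\label{E18}
\begin{aligned}
\sum_{k\ge0}\e^{2\omega_k}\int W_k\,\d y&\le\e^{2\omega_0}\big[(\Lambda-3c_0)H+C_0T_\Gamma\big]+c_0(H+T_\Gamma)\\
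&=(\Lambda-c_0)H+\beta T_\Gamma .
\end{aligned}
\end{equation}

\emph{Step 4. Induction.} For every chain and $t_0\le s\le s_\Gamma$ put
$$
V_\Gamma(s)=\exp\Big\{\beta\int_{t_0}^sT_\Gamma(r)\,\d r\Big\}\Big[\exp\Big\{-c_0\int_{t_0}^sH(r)\,\d r\Big\}+\e^{\omega(\Gamma)-B}\Big].
$$
Then $V_\Gamma(t_0)\ge1$ and $V_\Gamma'\ge(\beta T_\Gamma-c_0H)V_\Gamma$. By \eqref{E14},
$$
V_{\Gamma'(s,y,k)}(s)\le\e^{2\omega_k}V_\Gamma(s).
$$
We claim that $\mathcal M(\Gamma)\le V_\Gamma(s_\Gamma)$. If $\omega(\Gamma)\ge B$, this holds because $V_\Gamma\ge1$. In particular it holds for all chains of length at least $B/\omega_0$, and we can use downward induction on the length.

Let $\omega(\Gamma)<B$ and suppose that the claim is true for all longer chains. By \eqref{E16}, \eqref{E17} and \eqref{E18},
$$
|I'+\Lambda HI|\le\big[(\Lambda-c_0)H+\beta T_\Gamma\big]V_\Gamma\le V_\Gamma'+\Lambda HV_\Gamma .
$$
Multiply by $\exp\{\Lambda\int_{t_0}^sH\}$ and integrate over $(t_0,s_\Gamma)$. Since $|I(t_0)|\le1\le V_\Gamma(t_0)$, we get $|I(s_\Gamma)|\le V_\Gamma(s_\Gamma)$. This proves the claim. The proposition is the case $\Gamma=\emptyset$.
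\end{proof}

\section{An estimate for sums of heat kernels}\label{S5}

From now on $R=\max_j|\xi_j|=|\xi_{j_0}|$. It suffices to prove \eqref{E3} and \eqref{E6} for large $R$. Put $\ell(K,r)=\log\big(K(2\pi r)^{-d/2}\big)$. Polar coordinates give, for $f\ge0$,
\begin{equation}\label{E19}
\int f(KG_r(y))\,\d y=c_d\,r^{d/2}\int_0^\infty f\big(\e^{\ell(K,r)-w}\big)w^{d/2-1}\,\d w .
\end{equation}

\begin{lemma}\label{L4}
There are $c,C>0$ and $0<r_0<t\wedge(2\pi)^{-1}$ such that for $R\ge\e$, $r=t-s\le r_0$ and $\ell=\ell(R,r)$,
\begin{gather*}
H(s)\ge c\,(rw)^{d/2}g(\e^{\ell-w}),\qquad w\ge1/2,\\
\int g(\phi(s,y))1_{\{|\phi(s,y)|<1\}}\,\d y\le C(\log R)^{-1/2}H(s).
\end{gather*}
In particular, \eqref{E13} holds whenever $\varepsilon\le r_0$ and $R$ is large.
\end{lemma}

\begin{proof}
Note that $\ell\ge\log R\ge1$. We discard the indices with $\xi_j=0$. Put $\phi_j(y)=|\xi_j|G_r(x_j-y)$ and $\phi^*=\max_j\phi_j$. For $j\ne k$ the function $\log(\phi_j/\phi_k)$ is affine, with gradient $(x_j-x_k)/r$. Hence the set
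$$
D=\bigcup_{j\ne k}\big\{|\log(\phi_j/\phi_k)|\le\log(2n)\big\}
$$
is a union of at most $n^2$ slabs of width at most $Cr$. Outside $D$ we have $|\phi|\ge\phi^*/2$.

On the ball with centre $x_{j_0}$ and radius $\sqrt{2rw}\ge\sqrt r$ we have $\phi^*\ge\e^{\ell-w}$. The set $D$ covers a fraction at most $C\sqrt r$ of this ball, which is less than $1/2$ if $r_0$ is small. This proves the first inequality. With $w=\ell$ it gives $H(s)\ge c(r\ell)^{d/2}$.

It remains to bound the integral in the second inequality by $Cr^{d/2}\ell^{(d-1)/2}$. The set $\{\phi^*>2,\ |\phi|<1\}$ is contained in $D$ and in a union of $n$ balls of radius $\sqrt{2r\ell}$. So its measure is at most $Cr(r\ell)^{(d-1)/2}$, and the integrand is at most $g(1)$ there. On $\{\phi^*\le2\}$ the integrand is at most $C\sum_j\phi_j^q1_{\{\phi_j\le2\}}$. Put $w_j=(\ell(|\xi_j|,r)-\log2)_+\le\ell$. By \eqref{E19},
$$
\int\phi_j^q1_{\{\phi_j\le2\}}\,\d y\le Cr^{d/2}\int_{w_j}^\infty\e^{-q(w-w_j)}w^{d/2-1}\,\d w\le Cr^{d/2}\ell^{(d-1)/2}.
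$$
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Fix $N\ge1$ and take $\omega_k=N\log K_k$ for $k\ge1$. Since $\eta$ decays faster than any power, this choice is admissible if $K_0=K_0(N)$ is large. We now choose $B$, $\varepsilon$ and $\kappa_k$ in Proposition \ref{P1}. In both cases below $\varepsilon\to0$ as $R\to\infty$, so \eqref{E13} follows from Lemma \ref{L4}. The threshold for $R$ may depend on $N$.

\subsection{Power case}\label{S61}
Assume (v)(a). Let $\delta>0$ satisfy $5\delta(1+d/2)/\varkappa\le\alpha/2$, and put
$$
B=\delta N\log R,\qquad\varepsilon=R^{-5\delta/\varkappa},\qquad\kappa_k(r)=R^{4\delta}\int g(G_r(y))\,\d y .
$$
Let $R$ be large and $\omega(\Gamma)<B$. Then $K_{k_j}\le R^\delta$ for all $j$, and $m\le B/\omega_0$. Hence $\sum_jK_{k_j}\le R^{2\delta}$ and
$$
g(\tau_\Gamma(s,y))\le g\Big(R^{2\delta}\max_jG_{s_j-s}(y_j-y)\Big)\le R^{4\delta}\sum_jg\big(G_{s_j-s}(y_j-y)\big).
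$$
This gives \eqref{E15}. By \eqref{E11}, $\int_0^\varepsilon\kappa_k\le CR^{-\delta}$, so \eqref{E14} holds for large $R$. Lemma \ref{L4} with $w=1$ yields
$$
\int_{t_0}^tH(s)\,\d s\ge c\,\varepsilon^{1+d/2}R^\alpha\ge cR^{\alpha/2}.
$$
Thus $|\Phi(\xi)|\le2R^{-\delta N}$ for large $R$. Since $\delta$ does not depend on $N$, \eqref{E3} follows. \qed

\subsection{Logarithmic case}
Assume (v)(b) and put $\mu=\gamma+d/2$. Now $g(\theta)\asymp\theta^q$ on $(0,1]$ and $g(\theta)\asymp(1+\log\theta)^\gamma$ on $[1,\infty)$. By \eqref{E19}, whatever the value of $\mu$,
\begin{equation}\label{E20}
\int g(KG_r(y))\,\d y\le Cr^{d/2}\ell(K,r)^\mu\qquad\text{if }\ell(K,r)\ge1.
\end{equation}
We also have $g(\theta')/\theta'\le C_2\,g(\theta)/\theta$ for $0<\theta\le\theta'$. Consequently
$$
g\Big(\sum_j\theta_j\Big)\le C_2\sum_jg(\theta_j),\qquad\theta_j\ge0.
$$
Take $B=N\log R$. Put $\kappa_k(r)=C_2\int g(K_kG_r(y))\,\d y$ if $K_k\le R$, and $\kappa_k=0$ otherwise. For $R\ge K_0$, a chain with $\omega(\Gamma)<B$ has $K_{k_j}\le R$ for all $j$. So \eqref{E15} holds. By \eqref{E20}, for $\varepsilon\le r_0$,
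$$
\beta\int_0^\varepsilon\kappa_k(r)\,\d r\le C_3\varepsilon^{1+d/2}(\log K_k)^\mu+C_3\varepsilon^{1+d/2}|\log\varepsilon|^\mu,
$$
where $C_3$ does not depend on $N$. Define $\varepsilon$ by
$$
2C_3\,\varepsilon^{1+d/2}=N(\log R)^{1-\mu}.
$$
Since $\mu>1$, we have $\varepsilon\to0$ as $R\to\infty$, and the second term tends to zero. For $k=0$ so does the first one. For $k\ge1$ and $K_k\le R$ the first term is at most $\frac12N\log K_k=\frac12\omega_k$. Hence \eqref{E14} holds for large $R$. Lemma \ref{L4} with $w=\ell/2$ gives
$$
c_0\int_{t_0}^tH(s)\,\d s\ge c\,\varepsilon^{1+d/2}(\log R)^\mu=c'N\log R,
$$
with $c'>0$ independent of $N$. Therefore $|\Phi(\xi)|\le R^{-c'N}+R^{-N}$ for large $R$, and \eqref{E3} follows. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}

We estimate the characteristic function of $(Z_\delta(0,x_j;t))_{j\le n}$ with constants independent of $\delta$, and then let $\delta\downarrow0$. Increasing $p$ if necessary, we may assume $p>1$.

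Given $x$, put $M_s=Z_\delta(0,x;s)$. Let $v(s,y)$ be the same expression as $M_s$, with the sum restricted to $s_k<s$ and each term multiplied by $G_{s-s_k}(y-y_k)$. The field $v$ is predictable and $\int v(s,y)\,\d y=M_{s-}$. We write $\underline v$ and $\underline M$ when only the atoms with $\delta\le z\le1$ are used. Clearly $0\le\underline v\le v$ and $\underline M\le M$.

By the Mecke formula and the semigroup property of $G$, averaging over the atoms with $z\le1$ removes them from the sum and cancels the factor $\e^{-a_\delta s}$. In particular $\E\,\underline v(s,y)=G_s(y-x)$. Next apply Jensen's inequality conditionally on the atoms with $z>1$, and then the subadditivity of $w\mapsto w^q$. Since $G_r^q\le CG_{r/q}$ for $r\le t$, we get
\begin{equation}\label{E21}
\E\,v(s,y)^q\le\sum_{k\ge0}\frac{C^{k+1}s^k}{k!}G_{s/q}(y-x)\le CG_{s/q}(y-x),\qquad s\le t.
\end{equation}

\subsection{A lower bound for the mass}
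The next lemma adapts the argument of successive halving from \cite{Mueller} and \cite{MN}.

\begin{lemma}\label{L5}
For every $N$ there is $C_N$ such that for all integers $m\ge1$, with probability at least $1-C_N\e^{-Nm}$,
$$
\inf_{s\le t}\underline M_s\ge2^{-m},\qquad\int_0^t\!\!\int\big(\underline v(s,y)/\underline M_s\big)^p\,\d y\,\d s\le2^pm .
$$
\end{lemma}

\begin{proof}
Integrating in $x$, we may start $\underline v$ and $\underline M$ from any probability measure $\pi$. Then
$$
\underline v(s,y)=G_s*\pi(y)+\int_0^s\!\!\int\!\!\int_{[\delta,1]}G_{s-r}(y-y')\,\underline v(r,y')\,z\,\widetilde\Pi(\d r,\d y',\d z).
$$
Indeed, the Picard series of this equation converges absolutely, and summing the contributions of the compensator gives the definition of $\underline v$. Similarly, $\underline M_s-1$ is the integral of $z\underline v$ with respect to $\widetilde\Pi$ up to time $s$.

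We use the inequality $\E|\int f\,\d\widetilde\Pi|^p\le C\int\E|f|^p\,\d r\,\d y\,\d\nu$, valid for predictable $f$ and $1<p\le2$. Applied to the Picard iterates $v_k$, it shows that $f_k(s)=\int\E|v_k(s,y)|^p\d y$ satisfy
$$
f_{k+1}(s)\le Cs^{\varkappa-1}+C\int_0^s(s-r)^{\varkappa-1}f_k(r)\,\d r .
$$
Iteration and Fatou's lemma give $\int\E\,\underline v(s,y)^p\d y\le Cs^{\varkappa-1}$ for $s\le1$, uniformly in $\pi$. Put
$$
\vartheta_1=\inf\Big\{s\colon\underline M_s\le\tfrac12\ \text{ or }\int_0^s\!\!\int\underline v^p\,\d y\,\d r\ge1\Big\}.
$$
By the Doob and Markov inequalities, $\P(\vartheta_1\le s)\le Cs^\varkappa$ for $s\le1$. So, given $N$, there is $\lambda$ such that $\E\,\e^{-\lambda\vartheta_1}\le\e^{-N}$ for all $\pi$.

At time $\vartheta_1$ we restart from the current measure, including a possible atom created at that time, divided by its mass $\underline M_{\vartheta_1}$. Repeating this we obtain stopping times $\vartheta_1\le\vartheta_2\le\cdots$. By the strong Markov property of $\Pi$, $\P(\vartheta_m\le t)\le\e^{\lambda t}\e^{-Nm}$. The process $\underline M$ has no negative jumps. Hence $\underline M\ge\frac12\underline M_{\vartheta_j}$ on $[\vartheta_j,\vartheta_{j+1}]$, and the integral of $(\underline v/\underline M)^p$ over this time interval is at most $2^p$. Both assertions therefore hold on $\{\vartheta_m>t\}$.
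\end{proof}

\subsection{Integration by parts in one jump}
We call an event \emph{negligible} if its probability is $O(R^{-N})$ for every $N$, uniformly in $\delta$ and in $\xi$ with $\max_j|\xi_j|=R$. Let $v_j$ now denote the field $v$ started from $x_j$, and put $V=\sum_j\xi_jv_j$. Let $\underline v$ and $\underline M$ start from $x_{j_0}$. Fix a closed ball $U$ centred at $x_{j_0}$ that contains no other $x_j$. Put $\varepsilon=(\log R)^{-2}$ and
$$
\mathcal G=\big\{(s,y)\in(0,\varepsilon]\times U\colon|V(s,y)|\ge R^{1/2}\big\}.
$$
This set is predictable. We claim that, for some constant $C_4$ and outside a negligible event, its Lebesgue measure satisfies
\begin{equation}\label{E22}
|\mathcal G|\ge(\log R)^{-C_4}.
\end{equation}

Apply Lemma \ref{L5} with $m=\lfloor\frac18\log_2R\rfloor$. Outside a negligible event, $\underline M\ge R^{-1/8}$ on $[0,t]$ and $\iint(\underline v/\underline M)^p\le C\log R$. Let $\mathcal G_0$ be the subset of $(0,\varepsilon]\times U$ on which $\underline v\ge R^{-1/4}$. By H\"older's inequality,
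$$
\varepsilon=\int_0^\varepsilon\!\!\int\frac{\underline v}{\underline M}\le R^{1/8}\int_0^\varepsilon\!\!\int_{U^c}\underline v+\varepsilon|U|R^{-1/8}+|\mathcal G_0|^{1-1/p}(C\log R)^{1/p}.
$$
The first term on the right has expectation at most $CR^{1/8}\e^{-c/\varepsilon}$. So $|\mathcal G_0|\ge2(\log R)^{-C_4}$ outside a negligible event. By \eqref{E21}, the subset of $(0,\varepsilon]\times U$ on which $v_j>1/R$ for some $j\ne j_0$ has expected measure at most $CR^q\e^{-c/\varepsilon}$. On the rest of $\mathcal G_0$ we have $|V|\ge R^{3/4}-n\ge R^{1/2}$. This proves \eqref{E22}.

Put $z_0=R^{-1/4}$ and let $\delta<z_0$. Take a smooth $\chi\colon[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Let $\nu_*(\d z)=\chi(z/z_0)\nu(\d z)$. Its total mass $|\nu_*|$ is finite and at least $cR^{\alpha/4}$. Integrating by parts $k$ times and using (iii), we get
\begin{equation}\label{E23}
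|\hat\nu_*(\theta)|:=\Big|\int\e^{i\theta z}\nu_*(\d z)\Big|\le C_k(z_0|\theta|)^{-k}h(1/z_0)\le C_kR^{1/2-k/8},\qquad|\theta|\ge R^{3/8}.
\end{equation}

Mark the atoms $(s,y,z)$ of $\Pi$ independently, with probability $\chi(z/z_0)$. Let $S$ be the time of the first marked atom with $(s,y)\in\mathcal G$, and let $S=\infty$ if there is none. The process
$$
1_{\{S>s\}}\exp\big\{|\nu_*|\,|\mathcal G\cap((0,s]\times U)|\big\}
$$
is a martingale with mean one. Together with \eqref{E22}, this shows that $\{S=\infty\}$ is negligible.

Let $X=\sum_j\xi_jZ_\delta(0,x_j;t)$. By \eqref{E4}, adding an atom $(s,y,z)$ with $z\ge\delta$ changes $X$ by exactly $zV(s,y)Z_\delta(s,y;t)$. The Mecke formula gives
$$
\E\big[\e^{iX};S<\infty\big]=\int_0^\varepsilon\!\!\int_U\E\Big[1_{\{(s,y)\in\mathcal G,\,S\ge s\}}\,\e^{iX}\,\hat\nu_*\big(V(s,y)Z_\delta(s,y;t)\big)\Big]\d y\,\d s,
$$
and also
$$
|\nu_*|\int_0^\varepsilon\!\!\int_U\P\big((s,y)\in\mathcal G,\ S\ge s\big)\,\d y\,\d s=\P(S<\infty)\le1 .
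$$
The variable $Z_\delta(s,y;t)$ is independent of the indicator and has the law of $M_{t-s}\ge\underline M_{t-s}$. On $\mathcal G$ we have $|V|\ge R^{1/2}$. Consequently
$$
|\E\,\e^{iX}|\le\P(S=\infty)+\P\Big(\inf_{s\le t}\underline M_s<R^{-1/8}\Big)+\sup_{|\theta|\ge R^{3/8}}\frac{|\hat\nu_*(\theta)|}{|\nu_*|}.
$$
By the above, Lemma \ref{L5} and \eqref{E23}, each term is $O(R^{-N})$ for every $N$, uniformly in $\delta<z_0$. Letting $\delta\downarrow0$ we obtain \eqref{E3}. \qed

\section{Exponential estimates in the $\alpha$-stable case}\label{S8}

\subsection{Proof of Theorem \ref{T3}}\label{S81}
Take $\omega_k=\lambda_0K_k$ for $k\ge1$, with $\lambda_0$ from Lemma \ref{L3}. Then $\eta(K_{k-1})\e^{2\omega_k}\le C\e^{-\lambda_0K_{k-1}}$, so this choice is admissible for a large $K_0$, which we fix. We have $K_k\le C\omega_k$ for all $k\ge0$.

Let $B=R$. If $\omega(\Gamma)<B$, then $\sum_jK_{k_j}\le CR$. Write $G_j=|G_{s_j-s}(y_j-y)|$. Jensen's inequality for exponents at least one, and subadditivity for smaller exponents, give
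\begin{equation}\label{E24}
\tau_\Gamma^\alpha\le CR^{(\alpha-1)_+}\sum_jK_{k_j}G_j^\alpha,\qquad\tau_\Gamma^q\le\sum_jK_{k_j}G_j^q .
\end{equation}
Put $\varkappa_\alpha=1-d(\alpha-1)/2$. This number is positive, because \eqref{E7} implies $\alpha\le p$. Since $g(\theta)\le C(|\theta|^\alpha+|\theta|^q)$, condition \eqref{E15} holds with
$$
\kappa_k(r)=CK_k\big(R^{(\alpha-1)_+}r^{\varkappa_\alpha-1}+1\big).
$$
Define $\varepsilon$ by $\varepsilon^{\varkappa_\alpha}=\delta R^{-(\alpha-1)_+}$. Then $\int_0^\varepsilon\kappa_k\le C(\delta+\delta^{1/\varkappa_\alpha})\omega_k$. We fix $\delta>0$, independent of $R$, so small that \eqref{E14} holds and $\varepsilon\le r_0$. For large $R$, Lemma \ref{L4} gives \eqref{E13} and, with $w=1$,
$$
\int_{t_0}^tH(s)\,\d s\ge cR^\alpha\varepsilon^{\varkappa_\alpha}=c\,\delta R^{\alpha\wedge1}.
$$
Now \eqref{E6} follows from Proposition \ref{P1}. \qed

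\subsection{Other kernels}
The proof of Proposition \ref{P1} uses neither the Markov property of $u$ nor the semigroup property of $G$. This leads to the following extension. It applies, for instance, to the wave equation in dimensions one and two, for every $\alpha\in(0,2)$ and every $n$.

\begin{theorem}\label{T4}
Let $L$ be symmetric $\alpha$-stable, $\alpha\in(0,2)$, let $b=0$, and let $\sigma$ satisfy {\rm(i)}. In \eqref{E2} replace $G_t*u_0(x)$ by any deterministic function, and the heat kernel by any Borel function $G$ such that
$$
0<\Psi(\varepsilon):=\int_0^\varepsilon\|G_r\|_{L^\alpha}^\alpha\,\d r<\infty\qquad\text{for all }\varepsilon>0 .
$$
Assume that $n=1$, or that $G_r(y)=0$ for $|y|>r$. Then every solution satisfies \eqref{E3}. Under \eqref{E5} it satisfies \eqref{E6}.
\end{theorem}

\begin{proof}
Take $g(\theta)=|\theta|^\alpha$. Now $\psi\asymp h\asymp g$ on the whole line. So Lemmas \ref{L2} and \ref{L3} hold, and the term with $1_{\{|\theta|<1\}}$ is absent from \eqref{E9}. Hence Proposition \ref{P1} holds without assumption \eqref{E13}, the finiteness of $\Psi$ taking the place of \eqref{E11}. For small $\varepsilon$ the summands of $\phi(s,\cdot)$ have disjoint supports, and therefore
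$$
\int_{t_0}^tH(s)\,\d s\ge R^\alpha\Psi(\varepsilon).
$$
The function $\Psi$ is continuous, positive and non-decreasing, and $\Psi(0+)=0$. Thus every sufficiently small positive value is attained at a small $\varepsilon$.

To get \eqref{E3}, choose $\omega_k$ and $B$ as in Section \ref{S61}, with $\delta=\alpha/10$. Take $\kappa_k(r)=R^{4\delta}\|G_r\|^\alpha_{L^\alpha}$ and $\Psi(\varepsilon)=R^{-5\delta}$. Then \eqref{E14} and \eqref{E15} hold for large $R$, and $\int H\ge R^{\alpha/2}$.

To get \eqref{E6}, choose $\omega_k$ and $B$ as in Section \ref{S81}. By \eqref{E24}, condition \eqref{E15} holds with $\kappa_k(r)=CK_kR^{(\alpha-1)_+}\|G_r\|^\alpha_{L^\alpha}$. Take $\Psi(\varepsilon)=\delta R^{-(\alpha-1)_+}$ with a small fixed $\delta$. Then \eqref{E14} holds and $\int H\ge\delta R^{\alpha\wedge1}$.
\end{proof}

\end{document}
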